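\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sH}{{\sf H}}
\newcommand{\sN}{{\sf N}}
\newcommand{\hM}{\widehat{\mathcal{M}}}
\newcommand{\hH}{\widehat{\sf H}}
\newcommand{\hD}{\widehat{D}}
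\newcommand{\hK}{\widehat{K}}
\newcommand{\hQ}{\widehat{Q}}
\newcommand{\hV}{\widehat{V}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Modular covariance and the quantum null energy condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize modular covariance by an entropy inequality. For an additive,
local, translation covariant net with positive energy on Minkowski spacetime of
dimension at least three, the following are equivalent: the quantum null energy
condition, the Markov property of the vacuum on null planes, an algebraic form
of the averaged null energy condition, and modular covariance together with Haag
duality for null cuts. For Haag dual nets with the local time-slice property,
each of them is equivalent to modular covariance alone. No Lorentz symmetry is
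assumed. In particular, the quantum null energy condition implies wedge duality
and the Poincar\'e covariance of the dual net.
\end{abstract}

\tableofcontents

\section{Introduction}

Tomita--Takesaki theory attaches a dynamics to every von Neumann algebra with a
cyclic and separating vector. In quantum field theory this dynamics can be a
motion of spacetime. Bisognano and Wichmann proved that, for Wightman fields,
the vacuum modular group of the algebra of a wedge is the group of boosts
preserving that wedge \cite{BW76}.

In Algebraic Quantum Field Theory (AQFT), a model is a net
$\cO\mapsto\cA(\cO)$ of von Neumann algebras indexed by spacetime regions
\cite{Ha96}. It is called {\it modular covariant} if the modular group of each
wedge moves the wedge algebras as the corresponding boosts move the wedges. This
property makes sense without a representation of the Lorentz group. In fact it
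produces one \cite{BGL95}, and it leads to the PCT and spin--statistics theorems
\cite{GL95}.

In two spacetime dimensions, Borchers' theorem shows that modular covariance is
equivalent to wedge duality \cite{Bo92}. In higher dimensions, positivity of the
energy gives no control over the directions along the edge of the wedge. The
known positive results use further input: conformal symmetry \cite{BGL93},
asymptotic completeness \cite{Mu01}, conditions on a given representation of the
symmetry group \cite{Bo98,Mo18,MNO26}, or a geometric or half-sided action of
some of the modular objects \cite{Wi98,BDFS00,KW01}. Some such input is needed.
Yngvason found local, translation covariant nets with positive energy that are
not modular covariant (\cite{Yn94}, see also \cite{GY00}), and Morinelli and
Neeb constructed non-local and twisted-local examples with full spacetime
symmetry \cite{MN22}. The latter paper recalls the long standing problem of
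characterizing the models in which modular covariance fails.

In this paper we give such a characterization on Minkowski spacetime, in terms
of the {\it quantum null energy condition} (QNEC). This condition was proposed
in \cite{BFLW16} as the non-gravitational limit of the quantum focusing
conjecture. In AQFT it is stated as follows. Cut a null plane along the graph of
a function $f$, and consider the region on one side of the cut. Then the entropy
of a state relative to the vacuum in this region is convex under deformations
$f+sg$, $g\geq0$, of the cut. Ceyhan and Faulkner proved this when the deformed
algebras form half-sided modular inclusions (\cite{CF20}, see also
\cite{HL25}), so geometric modular action is an input of their proof. We prove
the converse. For every additive, local, translation covariant net with positive
energy on $\R^{1+d}$, $d\geq2$, Theorem~\ref{thm:main} states that
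\[
\text{QNEC}\iff\text{Markov property}\iff\text{ANEC}\iff
\begin{array}{c}\text{modular covariance and}\\ \text{Haag duality for cuts.}\end{array}
\]
Here ANEC is an algebraic form of the averaged null energy condition, which does
not refer to a stress-energy tensor. If the net is Haag dual for double cones
and has the local time-slice property, then duality for cuts can be dropped, so
that {\it the net is modular covariant if and only if it satisfies the QNEC}
(Theorem~\ref{thm:ts}). Thus an entropy inequality forces wedge duality and, for
the dual net, Lorentz symmetry with the Bisognano--Wichmann property.

The argument runs as follows. On unitary excitations of the vacuum, the QNEC
says that the modular Hamiltonian of the right region is convex in $s$, and that
the one of the commutant of the left region is concave. By locality the first
lies below the second, so both are affine. Next, the quotient of the modular
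groups of two cuts is an entire function of the boost factor, whose exponential
type is controlled by the distance between the cuts. Affine dependence lets us
send this type to zero, and Liouville's theorem shows that the modular groups
act geometrically on the null plane. A second comparison of the two sides gives
wedge duality, and additivity takes us from null planes to all wedges.

Two physics papers are close to ours. Koeller, Leichenauer, Levine and
Shahbazi-Moghaddam argued that, in a relativistic theory with a stress-energy
tensor, the QNEC on both sides of a cut forces a local formula for its modular
Hamiltonian \cite{KLLS18}. The idea of playing the two sides against each other
comes from there. Casini, Teste and Torroba derived this formula and the Markov
property from Lorentz invariance, both by path integrals and by half-sided
modular inclusions \cite{CTT17}. For free fields it was proved in \cite{MTW22}.
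Our Subsection~\ref{subsec:forward} follows the algebraic strategy of
\cite{CTT17}, including the generation of general cuts from parabolic ones, and
supplies precise hypotheses for it. All these works start from the
Bisognano--Wichmann property. To our knowledge, the implications leading back to
modular covariance and duality are new.

Section~\ref{sec:2} fixes the setting and states the results we quote. The main
theorems are in Section~\ref{sec:3}. Subsection~\ref{subsec:rigid} contains a
rigidity principle for standard subspaces, which is applied to null planes in
Subsection~\ref{subsec:plane} and to wedges in Subsection~\ref{subsec:wedges}.
Subsection~\ref{subsec:forward} treats the opposite direction, and
Subsection~\ref{subsec:proofs} completes the proofs. Section~\ref{sec:4} is an
outlook.

\section{Preliminaries}\label{sec:2}

We recall what we need on standard subspaces, relative entropy and nets, and
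then introduce null cuts. For a unitary $X$ and an algebra $\cM$ we write
$X.\cM:=X\cM X^*$.

\subsection{Standard subspaces and relative entropy}

A closed real subspace $\sH$ of a complex Hilbert space $\cH$ is {\it standard}
if $\sH+i\sH$ is dense and $\sH\cap i\sH=\{0\}$. It is determined by its modular
operator $\Delta_\sH$ and its modular conjugation $J_\sH$, and these transform
covariantly under unitaries \cite{Lo08}. We put
\[
K_\sH:=-\tfrac1{2\pi}\log\Delta_\sH\qquad\text{and}\qquad
D_\sH(\lambda):=\lambda^{iK_\sH}\quad\text{for }\lambda>0,
\]
so that $D_\sH(e^{2\pi t})=\Delta_\sH^{-it}$. We call $K_\sH$ the {\it modular
Hamiltonian}. A von Neumann algebra $\cM$ with a cyclic and separating vector
$\Omega$ has the same modular objects as the standard subspace
$\overline{\cM_{\rm sa}\Omega}$.

\begin{theorem}[Borchers \cite{Bo92,Lo08}]\label{thm:borchers}
If $A\geq0$ and $e^{icA}\sH\subseteq\sH$ for $c\geq0$, then
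\[
D_\sH(\lambda)e^{icA}D_\sH(\lambda)^*=e^{i\lambda cA}\quad\text{and}\quad
J_\sH e^{icA}J_\sH=e^{-icA}\qquad\text{for }\lambda>0,\ c\in\R .
\]
\end{theorem}

Selfadjoint operators $A_n$ converge to $A$ in the strong resolvent sense if
$A_n\xi\to A\xi$ on a core of $A$, or if $e^{itA_n}\to e^{itA}$ strongly for all
$t$. In this case $\varphi(A_n)\to\varphi(A)$ strongly for every bounded
continuous function $\varphi$ \cite{Ka76,RS80}.

\begin{proposition}\label{prop:incl}
Let $\sN\subseteq\sH$ be standard subspaces.
\begin{itemize}
\item[\rm(a)] $F(\lambda)=D_\sH(\lambda)D_\sN(\lambda)^*$ extends to a strongly
continuous function on $\{\lambda\neq0:\Im\lambda\geq0\}$, holomorphic in the
interior, with $\|F\|\leq1$ and
$F(-\mu)=D_\sH(\mu)J_\sH J_\sN D_\sN(\mu)^*$ for $\mu>0$.
\item[\rm(b)] $\tanh(\theta K_\sN)\leq\tanh(\theta K_\sH)$ for $0<\theta\leq\pi$.
\item[\rm(c)] If the two modular groups commute, then $\sN=\sH$.
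\item[\rm(d)] If $\sN_n$ is an increasing sequence of standard subspaces whose
union is dense in $\sH$, then $D_{\sN_n}(\lambda)\to D_\sH(\lambda)$ strongly.
\end{itemize}
\end{proposition}

\begin{proof}
(a) is the structure theorem for $t\mapsto\Delta_\sH^{-it}\Delta_\sN^{it}$ on
the strip $0\leq\Im t\leq\frac12$ \cite{Bo00,AZ05,Lo08}, written in the variable
$\lambda=e^{2\pi t}$.

(b) The Tomita operator of $\sH$ extends that of $\sN$, so
$\Delta_\sH\leq\Delta_\sN$ as forms. Now apply the L\"owner--Heinz inequality
and $\tanh(\theta K)=2(\1+\Delta^{\theta/\pi})^{-1}-\1$.

(c) Here $F(\lambda)=\lambda^{iA}$ with $A$ selfadjoint. By (a),
$e^{-\pi A}=J_\sH J_\sN$. A positive unitary is the identity, so $\sN$ and $\sH$
have the same modular objects.

(d) The forms of $\Delta_{\sN_n}$ are restrictions of the form of $\Delta_\sH$
to increasing domains whose union is a core. The claim follows from monotone
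convergence of forms \cite{Ka76}.
\end{proof}

\begin{lemma}\label{lem:alg}
Let $\cN_1,\cN_2\subseteq\cM$ be von Neumann algebras and let $\Omega$ be
separating for $\cM$. If
$\overline{(\cN_1)_{\rm sa}\Omega}=\overline{(\cN_2)_{\rm sa}\Omega}$, then
$\cN_1=\cN_2$.
\end{lemma}

\begin{proof}
For $x\in(\cN_1)_{\rm sa}$ choose $x_n\in(\cN_2)_{\rm sa}$ with
$x_n\Omega\to x\Omega$. Then $x_n\to x$ on the dense subspace $\cM'\Omega$,
hence in the strong resolvent sense. So $x\in\cN_2$, and we conclude by
symmetry.
\end{proof}

\begin{theorem}[Wiesbrock, Araki--Zsid\'o \cite{Wi93,AZ05}]\label{thm:hsmi}
Let $\Omega$ be cyclic and separating for $\cN\subseteq\cM$, and suppose that
$D_\cM(\lambda).\cN\subseteq\cN$ for $\lambda\geq1$. Then there is an operator
$A\geq0$ with $A\Omega=0$, $e^{iA}.\cM=\cN$ and
$D_\cM(\lambda)e^{isA}D_\cM(\lambda)^*=e^{i\lambda sA}$.
\end{theorem}

We write $S_\cM(\psi)$ for Araki's entropy on $\cM$ of the state given by the
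unit vector $\psi$, relative to the state given by $\Omega$. If $\psi=w\Omega$
with a unitary $w\in\cM$, then the relative Tomita operator
$x\psi\mapsto x^*\Omega$ is $w$ times the Tomita operator of $\Omega$, and the
two states agree on $\cM'$. Hence
\begin{equation}\label{eq:entropy}
S_\cM(\psi)=2\pi\la\psi,K_\cM\psi\ra\quad\text{and}\quad S_{\cM'}(\psi)=0
\qquad\text{if }\psi=w\Omega\in\cD(K_\cM).
\end{equation}

\begin{theorem}[Ceyhan--Faulkner \cite{CF20}, see also \cite{HL25}]\label{thm:cf}
Let $\Omega$ be cyclic and separating for $\cM$, let $A\geq0$ with $A\Omega=0$,
and suppose that $\cM_s:=e^{isA}.\cM\subseteq\cM$ for $s\geq0$. Let
$\psi\in\cD(A^{1/2})$ be a unit vector. If $S_{\cM_s}(\psi)$ and
$S_{\cM_s'}(\psi)$ are finite on an open interval, then both are convex there.
\end{theorem}

\subsection{Nets of von Neumann algebras}

Throughout, $d\geq2$. We write $\cO'$ for the open causal complement of
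$\cO\subseteq\R^{1+d}$. A {\it wedge} $W$ is a Poincar\'e transform of
$\{x:x_1>|x_0|\}$, and $\Lambda_W(t)$ denotes the boosts that preserve $W$ and
are future directed in $W$.

\begin{definition}\label{def:net}
A {\it net} assigns a von Neumann algebra $\cA(\cO)$ on $\cH$ to every open set
$\cO\subseteq\R^{1+d}$, with the following properties.
\begin{itemize}
\item[(A1)] {\bf Additivity:} $\cA(\bigcup_i\cO_i)=\bigvee_i\cA(\cO_i)$.
\item[(A2)] {\bf Locality:} $\cA(\cO')\subseteq\cA(\cO)'$.
\item[(A3)] {\bf Positive energy:} There is a continuous unitary representation
$U$ of the translations, with spectrum in the closed forward light cone, such
that $U(x).\cA(\cO)=\cA(\cO+x)$.
\item[(A4)] {\bf Vacuum:} Up to a phase there is a unique $U$-invariant unit
vector $\Omega$, and it is cyclic for $\cA(\R^{1+d})$.
\end{itemize}
By the Reeh--Schlieder theorem, $\Omega$ is cyclic and separating for $\cA(\cO)$
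if $\cO$ and $\cO'$ are non-empty. We write $\Delta_W$ for the modular operator
of $(\cA(W),\Omega)$. The following properties are {\it not} assumed.
\begin{itemize}
\item[(MC)] {\bf Modular covariance:}
$\Delta_W^{-it}.\cA(W_1)=\cA(\Lambda_W(2\pi t)W_1)$ for all wedges $W,W_1$ and
$t\in\R$.
\item[(SMC)] {\bf Strong modular covariance:} The same holds for all open sets
in place of $W_1$.
\item[(HD)] {\bf Haag duality:} $\cA(\cO)=\cA(\cO')'$ for all double cones $\cO$.
\item[(TS)] {\bf Local time-slice property:} $\cA(\cO_1)\subseteq\cA(\cO)$ if
$\cO$ is causally convex and every inextendible causal curve through $\cO_1$
meets $\cO$.
\end{itemize}
\end{definition}

Property (MC) is the one studied in \cite{MN22}, and (SMC) is the one used in
\cite{GL95}. The causal complement of a double cone is a union of wedges. By
additivity, (MC) and (SMC) are therefore equivalent under (HD).

Theorem~\ref{thm:borchers}, together with the invariance of $W$ under
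translations along its edge, shows that for every net $\Delta_W^{-it}$
conjugates the translations as $\Lambda_W(2\pi t)$ does.

\subsection{Null cuts}\label{subsec:cuts}

A {\it frame} is a system of inertial coordinates with future directed time. In
a frame we put
\[
u=x_1+x_0,\qquad v=x_1-x_0,\qquad y=(x_2,\ldots,x_d)\in\R^{d-1},
\]
and we consider the null plane $\{v=0\}$. The translation $u\mapsto u+c$ is
implemented by $T(c)=e^{icP}$ with $P\geq0$.

The causal future of a point $x=(u,v,y)$ with $v>0$ meets the null plane in the
set $\{u'\geq q_x(y')\}$, where
\[
q_x(y')=u+|y'-y|^2/v .
\]
We call the functions $q_x$ {\it paraboloids}. They are exactly the functions
$\alpha|y|^2+m(y)$ with $\alpha>0$ and $m$ affine. One has $q_z\geq q_x$ if and
only if $z$ lies in the causal future of $x$. For continuous
$f\colon\R^{d-1}\to\R$ we define the {\it right} and the {\it left region}
\[
R_f:=\operatorname{int}\{x:v>0,\ q_x\geq f\},\qquad L_f:=jR_{-f},\qquad
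\text{where } j(u,v,y)=(-u,-v,y).
\]
They are spacelike separated, since a causal curve joining them would cross the
null plane both above and below the graph of $f$. The set $R_{q_x}$ is the part
of the open future cone of $x$ in which $v>0$, and
\begin{equation}\label{eq:union}
R_f=\bigcup\{R_q: q\text{ a paraboloid},\ q\geq f\}.
\end{equation}

A {\it cut} is a continuous function $f$ of at most linear growth. For a cut,
$R_f$ and $L_f$ are non-empty, and $x\in R_f$ means that $v>0$ and
$\min(q_x-f)>0$. By Dini's theorem,
\begin{equation}\label{eq:dini}
R_f=\bigcup_nR_{f_n}\qquad\text{if the cuts $f_n$ decrease pointwise to the cut $f$.}
\end{equation}

The null rotation $(u,v,y)\mapsto(u+a\cdot y-|a|^2v/4,\,v,\,y-av/2)$ maps $R_f$
to $R_{f+a\cdot y}$, and the boost $(u,v,y)\mapsto(\lambda u,v/\lambda,y)$ maps
$R_f$ to $R_{\lambda f}$. It follows that the regions $R_k$ with $k$ affine are
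exactly the wedges whose future horizon lies in the null plane. For these,
$L_k=R_k'$ and
\begin{equation}\label{eq:boost}
\Lambda_{R_k}(\log\lambda)R_f=R_{k+\lambda(f-k)} .
\end{equation}
We put
\[
\cM_f:=\cA(R_f)\ \subseteq\ \hM_f:=\cA(L_f)' .
\]
The standard subspaces and modular objects of these algebras are denoted by
$\sH_f,K_f,D_f$ and $\hH_f,\hK_f,\hD_f$. Both families decrease as $f$
increases, and $T(c)$ replaces $f$ by $f+c$. The space $C_b$ consists of the
bounded continuous real functions on $\R^{d-1}$, and $C_c\subseteq C_b$ of those
with compact support. Maximum and minimum of functions are written $\vee$ and
$\wedge$.

\begin{definition}\label{def:cond}
Each of the following conditions is required in every frame.
\begin{itemize}
\item[(QNEC)] {\bf Quantum null energy condition:} Let $f$ be a cut,
$0\leq g\in C_c$, and let $\cN_s$ be either the family $\cA(R_{f+sg})$ or the
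family $\cA(L_{f+sg})$. For every unit vector $\psi\in\cD(P^{1/2})$, the
function $s\mapsto S_{\cN_s}(\psi)$ is convex on each open interval on which
$S_{\cN_s}(\psi)$ and $S_{\cN_s'}(\psi)$ are finite.
\item[(M)] {\bf Markov property:} For cuts $f,h$ with bounded difference,
\[
K_f+K_h=K_{f\vee h}+K_{f\wedge h}\quad\text{on }\cD(K_f)\cap\cD(P),
\]
and the same holds for the operators $\hK$.\footnote{By Lemma~\ref{lem:G}(c),
all four operators are defined on this domain.}
\item[(ANEC)] {\bf Averaged null energy condition:} There is a unitary
representation $V$ of the additive group $C_b$, fixing $\Omega$, such that
\[
V(g).\cM_f=\cM_{f+g}\quad\text{and}\quad V(g).\hM_f=\hM_{f+g}
\qquad\text{for all cuts }f,
\]
and $V(sg)=e^{isP_g}$ with $P_1=P$ and $P_g\geq0$ for $g\geq0$.
\item[(CD)] {\bf Duality for cuts:} $\cM_f=\hM_f$ for all cuts $f$.
\end{itemize}
\end{definition}

Condition (M) is the operator form of the Markov property in \cite{CTT17}. In a
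theory with a stress-energy tensor, $P_g$ is formally the integral of
$g(y)T_{uu}$ over the null plane, which explains the name (ANEC). Note that (CD)
contains {\it wedge duality}, $\cA(W')=\cA(W)'$.

\begin{remark}[Mirror symmetry]\label{rem:mirror}
On the complex conjugate Hilbert space, $\cO\mapsto\cA(j\cO)$ is again a net. Its
right algebras are the $\cA(L_{-f})$, with modular groups $\hD_{-f}$. Hence each
argument below for the right regions has a mirror image for the left regions, in
which the order of the cuts is reversed.
\end{remark}

\section{A characterization of modular covariant nets}\label{sec:3}

\begin{theorem}\label{thm:main}
For a net on $\R^{1+d}$, $d\geq2$, satisfying {\rm(A1)--(A4)}, the following are
equivalent:
\begin{itemize}
\item[\rm(i)] the quantum null energy condition {\rm(QNEC)};
\item[\rm(ii)] the Markov property {\rm(M)};
\item[\rm(iii)] the averaged null energy condition {\rm(ANEC)};
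\item[\rm(iv)] modular covariance {\rm(MC)} and duality for cuts {\rm(CD)}.
\end{itemize}
If they hold, then the modular groups of all cuts act geometrically on the null
plane:
\begin{equation}\label{eq:geom}
D_k(\lambda).\cM_f=\cM_{k+\lambda(f-k)}\quad\text{and}\quad
\hD_k(\lambda).\hM_f=\hM_{k+\lambda(f-k)}\qquad\text{for all cuts $k,f$ and }\lambda>0.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:ts}
A net with {\rm(TS)} and {\rm(SMC)} satisfies {\rm(i)--(iv)}. In particular, a
net with {\rm(HD)} and {\rm(TS)} is modular covariant if and only if it
satisfies the quantum null energy condition.
\end{theorem}

\subsection{A general rigidity principle}\label{subsec:rigid}

In this subsection $T(c)=e^{icP}$ is any unitary group with $P\geq0$, and
$\cH_n$ is the spectral subspace of $P$ for $[0,n]$. We call a standard subspace
$\sH$ {\it half-sided} if $T(c)\sH\subseteq\sH$ for $c\geq0$. The following lemma
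is a Paley--Wiener version of the description of such subspaces by inner
functions (cf.\ \cite{LW11}).

\begin{lemma}\label{lem:G}
Let $\sH,\sN$ be half-sided with $T(b)\sH\subseteq\sN\subseteq T(a)\sH$, where
$a\leq b$. Put $r=\max(|a|,|b|)$ and $G(\lambda)=D_\sH(\lambda)D_\sN(\lambda)^*$.
\begin{itemize}
\item[\rm(a)] $G(\lambda)$ commutes with $P$. Its restriction to $\cH_n$ extends
to an entire function with
\[
\|G(\lambda)\|\leq e^{rn|\Im\lambda|}\qquad\text{and}\qquad G(-1)=J_\sH J_\sN .
\]
\item[\rm(b)] There is a selfadjoint operator $Q=Q(\sH,\sN)$, commuting with $P$
and satisfying $aP\leq Q\leq bP$, such that on each $\cH_n$
\begin{equation}\label{eq:ode}
G'(\lambda)=i\lambda^{-1}D_\sH(\lambda)\,Q\,D_\sH(\lambda)^*\,G(\lambda)
\qquad\text{for }\lambda>0 .
\end{equation}
\item[\rm(c)] $\cD(K_\sN)\cap\cD(P)=\cD(K_\sH)\cap\cD(P)$. This space is a core
for $P$, and $K_\sN=K_\sH-Q$ on it.
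\end{itemize}
\end{lemma}

\begin{proof}
(a) Define $G(-\mu):=D_\sH(\mu)J_\sH J_\sN D_\sN(\mu)^*$ for $\mu>0$. By
Theorem~\ref{thm:borchers}, $G(\lambda)$ commutes with $T$ for all real
$\lambda\neq0$, and
\[
D_{T(c)\sH}(\mu)=T((1-\mu)c)D_\sH(\mu),\qquad
D_{T(c)\sH}(\mu)J_{T(c)\sH}=T((1+\mu)c)D_\sH(\mu)J_\sH .
\]
Put $F_c(\lambda)=T((1-\lambda)c)G(\lambda)$ for real $\lambda\neq0$. Then $F_a$
is the boundary function in Proposition~\ref{prop:incl}(a) for
$\sN\subseteq T(a)\sH$, and $F_b^*$ is the one for $T(b)\sH\subseteq\sN$. So
$F_a$ extends contractively to the upper half-plane, and $F_b$ to the lower one.
The extensions commute with $T$, because their boundary values do. On $\cH_n$
the operator $P$ is bounded. There $G$ extends to both half-planes with the
stated bound, and the two extensions have the same weakly continuous boundary
values on $\R\setminus\{0\}$. By Morera's theorem $G$ is holomorphic on
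$\C\setminus\{0\}$. It is bounded near $0$, hence entire.

(b) Put $Q:=-iG'(1)$ on each $\cH_n$. Since $G$ is unitary on $\R$ and
$G(1)=\1$, this defines a selfadjoint operator commuting with $P$. On $\cH_n$,
\[
F_c(1+i\eta)=\1-\eta(Q-cP)+O(\eta^2).
\]
This is a contraction for $c=a$, $\eta>0$, and for $c=b$, $\eta<0$. Therefore
$aP\leq Q\leq bP$. Differentiating the identity
$G(\lambda\mu)=D_\sH(\lambda)G(\mu)D_\sH(\lambda)^*G(\lambda)$ at $\mu=1$ gives
\eqref{eq:ode}.

(c) By (b), $\|Q\xi\|\leq r\|P\xi\|$. Since
$D_\sH(\lambda)PD_\sH(\lambda)^*=\lambda P$, equation \eqref{eq:ode} gives
$\|G'(\lambda)\xi\|\leq r\|P\xi\|$ for $\lambda>0$ and $\xi\in\cH_n$. By
approximation, $G(\lambda)\xi$ is differentiable at $1$ with derivative $iQ\xi$
for every $\xi\in\cD(P)$. The identity
$D_\sN(\lambda)^*\xi=D_\sH(\lambda)^*G(\lambda)\xi$ now gives the equality of the
domains and $K_\sN=K_\sH-Q$. The domain is a core for $P$, because it contains
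the smooth vectors of the representation of the $ax+b$ group generated by $T$
and $D_\sH$.
\end{proof}

A {\it Lipschitz family} is a family $(\sH_s)_{s\in\R}$ of half-sided subspaces
such that
\[
T(r|s|)\sH_0\subseteq\sH_s\subseteq T(-r|s|)\sH_0\qquad\text{for some }r>0
\text{ and all }s.
\]
We write $K_s,D_s,J_s$ for its modular objects and put $Q(s):=Q(\sH_0,\sH_s)$.
We call $Q$ {\it concave} or {\it convex} if $s\mapsto\la\xi,Q(s)\xi\ra$ has this
property for all $\xi\in\cD(P)$.

\begin{proposition}[Rigidity]\label{prop:rigid}
Let $\sH_s\subseteq\hH_s$ be two Lipschitz families such that $Q$ is concave and
$\hQ$ is convex. Then there is a selfadjoint operator $A$ with
\[
\sH_s=e^{isA}\sH_0,\qquad\hH_s=e^{isA}\hH_0,\qquad
D_0(\lambda)AD_0(\lambda)^*=\hD_0(\lambda)A\hD_0(\lambda)^*=\lambda A .
\]
\end{proposition}

\begin{proof}
{\it Step 1: $Q(s)=\hQ(s)=sA$.} Since $Q(0)=0$, the operators $Q(s)/s$ decrease
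with $s$, and they lie between $-rP$ and $rP$. So, as $s\to\pm\infty$, they
converge strongly on each $\cH_n$, and hence on $\cD(P)$, to selfadjoint
operators $Q_\pm$ that commute with $P$ and satisfy the same bounds. Likewise
$\hQ(s)/s$ increases and has limits $\hQ_\pm$. By Lemma~\ref{lem:G}(c),
\[
|s|^{-1}K_s\xi=|s|^{-1}(K_0-Q(s))\xi\longrightarrow\mp Q_\pm\xi
\qquad\text{for }\xi\in\cD(K_0)\cap\cD(P),\ s\to\pm\infty.
\]
This domain is a core for $P$, hence for $Q_\pm$. Thus
$|s|^{-1}K_s\to\mp Q_\pm$ in the strong resolvent sense, and likewise
$|s|^{-1}\hK_s\to\mp\hQ_\pm$. Proposition~\ref{prop:incl}(b) with
$\theta=\eps/|s|$ yields in the limit
\[
\tanh(\mp\eps Q_\pm)\leq\tanh(\mp\eps\hQ_\pm)\qquad\text{for all }\eps>0 .
\]
Restrict to $\cH_n$, divide by $\eps$ and let $\eps\to0$. We get $\hQ_+\leq Q_+$
and $Q_-\leq\hQ_-$. Altogether, for $s\neq0$,
\[
\hQ_+\leq Q_+\leq Q(s)/s\leq Q_-\leq\hQ_-\leq\hQ(s)/s\leq\hQ_+ .
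\]
So all these operators are equal. Call their common value $A$.

{\it Step 2: $A$ is homogeneous.} Let $G_s(\lambda)=D_0(\lambda)D_s(\lambda)^*$,
$s\neq0$, considered on $\cH_n$, and put $\rho=r|s|n$. By Lemma~\ref{lem:G}(a)
and Cauchy's estimate on discs of radius $1/\rho$,
\[
\|G_s'(\lambda)\|\leq e\rho\,e^{\rho|\Im\lambda|}\qquad\text{for }\lambda\in\C .
\]
Consider the entire function
$\Phi(\lambda)=-is^{-1}G_s'(\lambda)G_s(\bar\lambda)^*$. By \eqref{eq:ode} and
Step 1,
\[
\Phi(\lambda)=\lambda^{-1}D_0(\lambda)AD_0(\lambda)^*\qquad\text{for }\lambda>0,
\]
so $\Phi$ does not depend on $s$. On the other hand,
$\|\Phi(\lambda)\|\leq ern\,e^{2r|s|n|\Im\lambda|}$ for every $s\neq0$. Letting
$s\to0$ shows that $\Phi$ is bounded. By Liouville's theorem it is constant,
which means that $D_0(\lambda)AD_0(\lambda)^*=\lambda A$.

{\it Step 3.} Now \eqref{eq:ode} reads $G_s'=isAG_s$, so
$G_s(\lambda)=e^{is(\lambda-1)A}$ on $\cH_n$ for all $\lambda\in\C$. Hence
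\[
D_s(\lambda)=e^{is(1-\lambda)A}D_0(\lambda)=e^{isA}D_0(\lambda)e^{-isA}.
\]
At $\lambda=-1$ we find $J_0J_s=e^{-2isA}$. Thus
$J_0e^{-2isA}J_0=J_sJ_0=e^{2isA}$ for all $s$, and $J_s=e^{isA}J_0e^{-isA}$. So
$\sH_s$ and $e^{isA}\sH_0$ have the same modular objects, and they coincide.
Steps 2 and 3 apply equally to $\hH_s$.
\end{proof}

\subsection{Modular covariance on a null plane}\label{subsec:plane}

We return to a net and fix a frame. For a cut $k$ and $g\in C_b$, the subspaces
$\sH_{k+sg}\subseteq\hH_{k+sg}$ form two Lipschitz families.

\begin{lemma}\label{lem:concave}
Assume {\rm(QNEC)} or {\rm(M)}. For every cut $k$ and $0\leq g\in C_c$, these
two families satisfy the hypotheses of Proposition~\ref{prop:rigid}.
\end{lemma}

\begin{proof}
We show that $Q$ is concave. The modular Hamiltonian of $\cA(L_{k+sg})$ is
$-\hK_{k+sg}=-\hK_k+\hQ(s)$, so the mirror argument shows that $\hQ$ is convex.

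(a) {\it Assume} (QNEC). Let $\cV$ be the set of vectors $h\Omega$, where
$h=h^*\in\bigcup_c\cM_{k+c}$ is norm-smooth under the $ax+b$ group generated by
$T$ and $D_k$. This group permutes the algebras $\cM_{k+c}$. Smoothing with test
functions on the group shows that $\cV$ is total. It is a $T$-invariant real
subspace of $\cD(P)$.

Let $h\Omega\in\cV$ and let $I$ be a bounded open interval. We claim that
$\la h\Omega,Q(s)h\Omega\ra$ is concave on $I$. Since $Q(s)$ commutes with $T$,
we may translate $h$ and assume that $h\in\cM_{k+sg}$ for all $s\in I$. The
unitary $e^{i\eps h}$ is norm-smooth as well, so
$\psi_\eps=e^{i\eps h}\Omega\in\cD(K_k)\cap\cD(P)$. By \eqref{eq:entropy} and
Lemma~\ref{lem:G}(c),
\[
S_{\cM_{k+sg}}(\psi_\eps)=2\pi\la\psi_\eps,K_k\psi_\eps\ra
-2\pi\la\psi_\eps,Q(s)\psi_\eps\ra,\qquad S_{\cM_{k+sg}'}(\psi_\eps)=0
\qquad\text{for }s\in I .
\]
By (QNEC), $\la\psi_\eps,Q(s)\psi_\eps\ra$ is concave on $I$. We have
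$Q(s)\Omega=0$, and $(\psi_\eps-\Omega)/\eps\to ih\Omega$ in the graph norm of
$P$. Dividing by $\eps^2$ and letting $\eps\to0$ proves the claim.

Concavity passes to all vectors in the closure $\overline\cV$ of $\cV$ in the
graph norm of $P$. For complex valued $\varphi\in C_c^\infty(0,\infty)$, we can
write $\varphi(P)=\int\alpha(c)T(c)\,dc$ with a {\it real} Schwartz function
$\alpha$, by extending $\varphi$ with $\varphi(-p)=\overline{\varphi(p)}$. Hence
$\overline\cV$ contains $\varphi(P)\cV$ and $i\varphi(P)\cV$, and therefore
$\varphi(P)\cH$. So it contains $\cD(P)\cap(\ker P)^\perp$. As $Q(s)$ vanishes on
$\ker P$, it is concave.

(b) {\it Assume} (M). For $f\in C_b$ put $Q[f]:=Q(\sH_k,\sH_{k+f})$, an operator
on $\cD(P)$. By Lemma~\ref{lem:G}, $Q[f]$ increases with $f$, and
$Q[f+c]=Q[f]+cP$. By (M),
\begin{equation}\label{eq:val}
Q[f]+Q[h]=Q[f\vee h]+Q[f\wedge h].
\end{equation}
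For $f\geq0$ and $\eps>0$ consider the layers $f_j=((f-j\eps)\vee0)\wedge\eps$.
Equation \eqref{eq:val} with $h=\eps$ gives $Q[f]=Q[f_0]+Q[(f-\eps)\vee0]$. By
iteration we obtain the finite sum
\[
Q[f]=\sum_{j\geq0}Q[f_j],\qquad\text{where }\eps P\geq Q[f_0]\geq Q[f_1]\geq\ldots\geq0 .
\]
For a positive integer $n$ we have $(nf)_{nj}\geq f_j\geq(nf)_{n(j+1)}$. So both
$Q[f]$ and $Q[nf]/n$ lie between $\sum_{j\geq1}Q[(nf)_{nj}]$ and
$\sum_{j\geq0}Q[(nf)_{nj}]$, which differ by at most $\eps P$. Since $\eps$ is
arbitrary, $Q[nf]=nQ[f]$. By monotonicity, $Q[sf]=sQ[f]$ for all $s\geq0$.

Now choose an integer $N$ with $f\leq N\eps$. The layers of $N\eps-f$ are the
functions $\eps-f_j$, $0\leq j<N$. With $f_{-1}=\eps$ we have
$f_{j-1}\vee(\eps-f_j)=\eps$ and $f_{j+1}\wedge(\eps-f_j)=0$. So \eqref{eq:val}
gives
\[
Q[f_{j+1}]+Q[\eps-f_j]\ \leq\ \eps P\ \leq\ Q[f_{j-1}]+Q[\eps-f_j].
\]
Summing over $0\leq j<N$ yields $-\eps P\leq Q[f]+Q[-f]\leq\eps P$. Hence
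$Q[-f]=-Q[f]$, and $Q(s)=Q[sg]=sQ[g]$ is linear in $s$.
\end{proof}

The unitaries
\[
Z_f(\lambda):=\hD_f(\lambda)D_f(\lambda)^*
\]
measure the failure of duality for the cut $f$. We fix functions
$0\leq\chi_n\in C_c$ increasing pointwise to $1$.

\begin{proposition}\label{prop:plane}
Assume {\rm(QNEC)} or {\rm(M)}. Then \eqref{eq:geom} holds, and $Z_{f+g}=Z_f$ for
all cuts $f$ and $g\in C_c$.
\end{proposition}

\begin{proof}
Let $k$ be a cut, $0\leq g\in C_c$, and let $A$ be given by
Proposition~\ref{prop:rigid}. The groups $D_k$ and $\hD_k$ scale $A$ in the same
way, so $Z_k(\lambda)$ commutes with $A$. Hence
$Z_{k+sg}=e^{isA}Z_ke^{-isA}=Z_k$. Splitting a function in $C_c$ into its
positive and negative parts gives the second assertion.

Moreover $D_k(\lambda)\sH_{k-g}=e^{-i\lambda A}\sH_k=\sH_{k-\lambda g}$. Both
$D_k(\lambda).\cM_{k-g}$ and $\cM_{k-\lambda g}$ lie in $\cM_{k-c}$ for large
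$c$, so they coincide by Lemma~\ref{lem:alg}. This proves
\begin{equation}\label{eq:geom1}
D_k(\lambda).\cM_f=\cM_{k+\lambda(f-k)}
\end{equation}
for $f=k-g$. If $f\leq k$ is any cut, then $k-\chi_n(k-f)$ decreases to $f$, and
\eqref{eq:geom1} follows from \eqref{eq:dini} and additivity. By
Theorem~\ref{thm:borchers} it holds whenever $f-k$ is bounded above.

Now let $k,f$ be arbitrary cuts and $\lambda\leq1$. The cuts $k_n=k\vee(f-n)$
decrease to $k$, and $f-k_n\leq n$. The cuts $f_n=\lambda f+(1-\lambda)k_n$
decrease to $f_\infty=k+\lambda(f-k)$. We know that
$D_{k_n}(\lambda).\cM_f=\cM_{f_n}$, so
\[
D_{k_n}(\lambda).\cM_f\subseteq\cM_{f_\infty}\qquad\text{and}\qquad
D_{k_n}(\lambda)^*.\cM_{f_m}\subseteq\cM_f\quad\text{for }n\geq m .
\]
By \eqref{eq:dini} and Proposition~\ref{prop:incl}(d),
$D_{k_n}(\lambda)\to D_k(\lambda)$ strongly. Letting $n\to\infty$ and then
$m\to\infty$ gives \eqref{eq:geom1}. The case $\lambda>1$ follows by inversion.
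The second half of \eqref{eq:geom} is the mirror statement.
\end{proof}

\subsection{From null planes to all wedges}\label{subsec:wedges}

\begin{lemma}\label{lem:V}
Let $(\sH_s)_{s\in\R}$ be standard subspaces with
$D_r(\lambda)\sH_s=\sH_{r+\lambda(s-r)}$ for all $r,s\in\R$ and $\lambda>0$. Then
$V(r):=D_0(2)D_r(2)^*$ is a continuous one-parameter group, and
\[
V(r)\sH_s=\sH_{s+r},\qquad D_0(\lambda)V(r)D_0(\lambda)^*=V(\lambda r).
\]
If $V(r)=e^{irN}$, then $|r|^{-1}K_r\to\mp N$ in the strong resolvent sense as
$r\to\pm\infty$.
\end{lemma}

\begin{proof}
The two displayed relations follow from the hypothesis and the covariance of
modular groups. For $r>a$ we have $D_r(2)=D_a(r-a)D_{a+1}(2)D_a(r-a)^*$, so $V$
is strongly continuous. Next,
\[
V(r+s)=D_0(2)\,V(r)D_s(2)^*V(r)^*=V(2r)V(s)V(r)^* .
\]
For $s=0$ this gives $V(2r)=V(r)^2$, and then $V(nr)=V(r)^n$ for all integers $n$
by induction. By continuity $V$ is a one-parameter group. Finally,
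\[
e^{itK_r/|r|}=V(r)D_0(e^{t/|r|})V(-r)=V\big(r(1-e^{t/|r|})\big)D_0(e^{t/|r|})
\longrightarrow V(\mp t).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:wedges}
If \eqref{eq:geom} holds in every frame for all affine $k$ and $f$, then the net
satisfies wedge duality and {\rm(MC)}.
\end{proposition}

\begin{proof}
The wedges whose edge contains the origin are labelled by pairs of distinct
future null rays. We write $W[\ell_1,\ell_2]$ for the wedge with future horizon
in $\ell_1^\perp$ and past horizon in $\ell_2^\perp$, so that
$W[\ell_1,\ell_2]'=W[\ell_2,\ell_1]$. In a frame with $R_0=W[\ell_1,\ell_2]$, the
wedges $W[\ell_1,\ell]$ are the $R_m$ with $m$ linear.

{\it Step 1: Wedge duality.} Fix a frame and a linear function $m$.
Lemma~\ref{lem:V}, applied to $\sH_{sm}$ and to $\hH_{sm}$, gives groups
$V(r)=e^{irN}$ and $\hV(r)=e^{ir\widehat N}$. We use
Proposition~\ref{prop:incl}(b) for $\sH_{rm}\subseteq\hH_{rm}$ with
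$\theta=1/|r|$ and let $r\to\pm\infty$. This gives
$\tanh(\mp N)\leq\tanh(\mp\widehat N)$ for both signs, so $V=\hV$. Consequently
$Z_0(\lambda)$ commutes with $V$, and $Z_m=V(1)Z_0V(1)^*=Z_0$.

For $W=R_m$ we have $Z_m(e^{2\pi t})=\Delta_{W'}^{it}\Delta_W^{it}=:Y_W(t)$. We
have shown that $Y_{W[\ell_1,\ell_2]}$ does not depend on $\ell_2$. Since
$Y_{W'}(t)=Y_W(-t)^*$, it does not depend on $\ell_1$ either. As $d\geq2$, there
is a third null ray $\ell_3$, and we can pass from $(\ell_1,\ell_2)$ to
$(\ell_2,\ell_1)$ through $(\ell_1,\ell_3)$ and $(\ell_2,\ell_3)$. Hence
$Y_W=Y_{W'}$, that is, $\Delta_W^{it}$ commutes with $\Delta_{W'}^{it}$ for each
$t$. By taking powers and limits, the two modular groups commute.
Proposition~\ref{prop:incl}(c) and Lemma~\ref{lem:alg} now give
$\cA(W)=\cA(W')'$.

{\it Step 2: Wedges in a common three-dimensional subspace.} Fix
$W=W[\ell_1,\ell_2]$ and $t\in\R$, and put $X=\Delta_W^{-it}=\Delta_{W'}^{it}$
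and $\Lambda=\Lambda_W(2\pi t)$. Call a wedge $W_1$ {\it good} if
$X.\cA(W_1)=\cA(\Lambda W_1)$. Translates and causal complements of good wedges
are good. By the hypothesis and \eqref{eq:boost}, all wedges $W[\ell_i,\ell]$,
$i=1,2$, are good, and hence so are all $W[\ell,\ell_i]$.

Suppose that $W_1$ and $W_2$ are good and have their future horizons in the same
null plane. Then $X$ conjugates the modular group of $W_1$ to that of
$\Lambda W_1$. Applying the hypothesis to the pairs $(W_1,W_2)$ and
$(\Lambda W_1,\Lambda W_2)$, we see that $\Lambda_{W_1}(\tau)W_2$ is good for all
$\tau\in\R$.

Let $\ell\neq\ell_1,\ell_2$. In a suitable frame, $W[\ell,\ell_1]=R_0$ and
$W[\ell,\ell_2]=R_m$ with $m\neq0$ linear. By the preceding paragraph,
$R_{\lambda m}$ and $R_{(1-\lambda)m}$ are good for $\lambda>0$. So all $R_{rm}$,
$r\in\R$, are good. These are the wedges $W[\ell,\ell']$, where $\ell'\neq\ell$
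is a null ray in the span of $\ell,\ell_1,\ell_2$. Thus a wedge is good whenever
its two null rays lie in a three-dimensional subspace containing $\ell_1$ and
$\ell_2$.

{\it Step 3: All wedges.} Choose a frame with $W=\{x_1>|x_0|\}$ and write
$x=(x_0,\mathbf x)$. For each unit vector $\mathbf n\in\R^d$, the wedge
$W^{\mathbf n}=\{\mathbf n\cdot\mathbf x>|x_0|\}$ is good by Step 2. The causal
complement of the double cone $\cO=z+\{|x_0|+|\mathbf x|<r\}$ is the union of the
good wedges $z+(0,r\mathbf n)+W^{\mathbf n}$. By additivity,
$X.\cA(\cO')=\cA(\Lambda\cO')$. If $W_1$ is any wedge containing $\cO$, then
\[
X.\cA(\cO)\subseteq\cA(\Lambda\cO')'\subseteq\cA(\Lambda W_1')'=\cA(\Lambda W_1).
\]
Such double cones cover $W_1$, so $X.\cA(W_1)\subseteq\cA(\Lambda W_1)$.
Replacing $t$ by $-t$ gives equality. Translation covariance extends the result
to all $W$.
\end{proof}

\subsection{From modular covariance to null energy operators}\label{subsec:forward}

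In this subsection we assume (SMC) and fix a frame. By \eqref{eq:boost}, the
identity \eqref{eq:geom1} then holds for affine $k$ and all continuous $f$. We
call a continuous unitary one-parameter group $V$ {\it homogeneous} if it fixes
$\Omega$ and $D_0(\lambda)V(s)D_0(\lambda)^*=V(\lambda s)$.

\begin{lemma}\label{lem:hom}
Let $V_1,\ldots,V_n$ be homogeneous.
\begin{itemize}
\item[\rm(a)] If $V_1(1)\cdots V_n(1).\cM_0=\cM_0$, then $V_1(s)\cdots V_n(s)=\1$
for all $s>0$.
\item[\rm(b)] If $V_1(1)V_2(1).\cM_0$ is generated by algebras $\cM_f$ with
$f\geq0$, then $V_1$ and $V_2$ commute.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The product at $s=1$ preserves $\cM_0$ and $\Omega$, so it commutes with
$D_0(s)$. Hence the product is independent of $s>0$, and we let $s\to0$.

(b) For $f\geq0$ and $\lambda\geq1$ we have
$D_0(\lambda).\cM_f=\cM_{\lambda f}\subseteq\cM_f$. So Theorem~\ref{thm:hsmi}
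gives a homogeneous group $V_3$ with $V_3(1).\cM_0=V_1(1)V_2(1).\cM_0$. By (a),
$V_1(s)V_2(s)=V_3(s)$ for $s>0$. The group law for $V_3$ now implies
$V_1(s)V_2(r)=V_2(r)V_1(s)$ for $r,s>0$.
\end{proof}

For a cut $f$ and $g\in C_b$ we put
\[
R_{f,g}:=\bigcup\{R_{q+q'}: q,q'\text{ paraboloids},\ q\geq f,\ q'\geq g\}
\subseteq R_{f+g}.
\]

\begin{proposition}\label{prop:forward}
For every $g\in C_b$ there is a unique homogeneous group $V_g$ with
$V_g(1).\cM_0=\cM_g$. Its generator is positive if $g\geq0$, and
\begin{equation}\label{eq:sub}
V_g(1).\cM_f=\cA(R_{f,g})\subseteq\cM_{f+g}\qquad\text{for all cuts }f .
\end{equation}
If all these inclusions are equalities, then $g\mapsto V_g(1)$ is a
representation of $C_b$, and $V_{sg}(1)=V_g(s)$ for $s\in\R$.
\end{proposition}

\begin{proof}
If $h\geq0$ is continuous with $R_h\neq\emptyset$, then Theorem~\ref{thm:hsmi}
gives a homogeneous group $V_h$ with positive generator and
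$V_h(1).\cM_0=\cM_h$. It commutes with $T$ by Lemma~\ref{lem:hom}(b), because
$T(1)V_h(1).\cM_0=\cM_{h+1}$. If $h$ is only bounded below, put
$V_h(s)=T(-cs)V_{h+c}(s)$ with $c$ large. Uniqueness follows from
Lemma~\ref{lem:hom}(a), and homogeneity gives $V_h(s).\cM_0=\cM_{sh}$ for $s>0$.
For groups commuting with $T$, Lemma~\ref{lem:hom}(b) remains true if the
functions $f$ merely have a common lower bound, as we may replace $V_1(s)$ by
$T(cs)V_1(s)$.

Let $m$ be linear. By Lemma~\ref{lem:V}, $V_m(r)=D_0(2)D_{rm}(2)^*$ is a
homogeneous group. It commutes with $T$ by Theorem~\ref{thm:borchers}, and
$V_m(1).\cM_h=\cM_{h+m}$ for all continuous $h$ by (SMC). If $q$ is a paraboloid,
then $V_m(1)V_q(1).\cM_0=\cM_{q+m}$, and $q+m$ is bounded below. So $V_m$ and
$V_q$ commute. Every other paraboloid has the form $q'=\alpha q+m+c$ with
$\alpha>0$ and $m$ linear. Therefore
\[
V_q(1).\cM_{q'}=V_q(1)\,T(c)V_m(1)V_q(\alpha).\cM_0
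=T(c)V_m(1)V_q(\alpha+1).\cM_0=\cM_{q+q'} .
\]
For $g\in C_b$, \eqref{eq:union} and additivity now give
\[
V_q(1)V_g(1).\cM_0=V_q(1).\cM_g=\bigvee_{q'\geq g}\cM_{q+q'} .
\]
By Lemma~\ref{lem:hom}(b), $V_q$ and $V_g$ commute. So the right hand side also
equals $V_g(1).\cM_q$. Taking the algebra generated by all $q\geq f$ proves
\eqref{eq:sub}.

If equality always holds, then $V_g(1)V_h(1).\cM_0=V_{g+h}(1).\cM_0$ for
$g,h\in C_b$, and Lemma~\ref{lem:hom}(a) gives $V_g(1)V_h(1)=V_{g+h}(1)$. The
relation $V_{sg}(1)=V_g(s)$ holds for $s>0$ by uniqueness, and for $s<0$ by
inversion.
\end{proof}

The mirror statement provides groups $\hV_g$, homogeneous for $\hD_0$. After
taking commutants it reads
\begin{equation}\label{eq:super}
\hV_g(1).\hM_0=\hM_g\qquad\text{and}\qquad\hV_g(1).\hM_f\supseteq\hM_{f+g}.
\end{equation}

\subsection{Proofs of the theorems and consequences}\label{subsec:proofs}

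\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i)$\Rightarrow$(iv) and (ii)$\Rightarrow$(iv). Propositions~\ref{prop:plane}
and~\ref{prop:wedges} give \eqref{eq:geom}, (MC) and wedge duality. It remains to
prove (CD). Suppose that $\cM_k=\hM_k$ for a cut $k$, and let $f\geq k$ be a cut.
The cuts $f_n=f-\chi_n(f-k)$ decrease to $k$, and
$\sH_{f_n}\subseteq\hH_{f_n}\subseteq\sH_k$. By \eqref{eq:dini}, both increasing
sequences of subspaces have dense union in $\sH_k$. By
Propositions~\ref{prop:plane} and~\ref{prop:incl}(d),
\[
Z_f(\lambda)=Z_{f_n}(\lambda)\longrightarrow\1 .
\]
So $D_f=\hD_f$, and $\cM_f=\hM_f$ by Proposition~\ref{prop:incl}(c) and
Lemma~\ref{lem:alg}. The mirror argument gives the same conclusion for $f\leq k$.
For an arbitrary cut $f$, we pass from $0$ to $f\vee0$ and from there to $f$.

(iv)$\Rightarrow$(iii). Let $\Gamma$ be the group generated by all pairs
$(\Delta_W^{-it},\Lambda_W(2\pi t))$ and $(U(x),x)$, and put
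\[
\cB(\cO):=\bigvee_{(X,\gamma)\in\Gamma}X.\cA(\gamma^{-1}\cO)\supseteq\cA(\cO).
\]
This assignment is additive and $\Gamma$-covariant. By (MC), $\cB(W)=\cA(W)$ for
all wedges. It is local by additivity, since two spacelike separated points lie
in complementary wedges. So $\cB$ is a net with (SMC). Moreover,
\[
\cA(R_f)\subseteq\cB(R_f)\subseteq\cB(L_f)'\subseteq\cA(L_f)',
\]
and by (CD) these algebras coincide for every cut. We may therefore assume that
$\cA$ itself has (SMC). By (CD) and the uniqueness in
Proposition~\ref{prop:forward}, $\hV_g=V_g$. Comparing \eqref{eq:sub} with
\eqref{eq:super}, we obtain equality in both. So $V(g):=V_g(1)$ has all the
properties required in (ANEC).

(iii)$\Rightarrow$(ii). Let $k$ be a cut and $0\leq g\in C_b$.
Theorem~\ref{thm:borchers}, applied to $\sH_k$ and $P_g$, gives
$D_k(\lambda)D_{k+g}(\lambda)^*=e^{i(\lambda-1)P_g}$. By Lemma~\ref{lem:G},
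\begin{equation}\label{eq:local}
K_{k+g}=K_k-P_g\qquad\text{on }\cD(K_k)\cap\cD(P),
\end{equation}
and $\cD(P)\subseteq\cD(P_g)$. On $\cD(P)$ the map $g\mapsto P_g$ is additive.
With $k=f\wedge h$ we have $(f-k)+(h-k)=f\vee h-k$, so \eqref{eq:local} implies
the identity in (M). The same argument applies to the operators $\hK$.

(iii)$\Rightarrow$(i). For $g\geq0$, the operator $P_g$ commutes with $P$, and
$0\leq P_g\leq\|g\|_\infty P$. Hence $\cD(P^{1/2})\subseteq\cD(P_g^{1/2})$. Now
apply Theorem~\ref{thm:cf} with $A=P_g$ to $\cM_f$ and to $\hM_f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ts}]
We show that (TS) forces equality in \eqref{eq:sub}. With each of its points, the
open set $R_{f,g}$ contains the causal future of that point within $\{v>0\}$.
Since $v$ does not increase along future directed causal curves, $R_{f,g}$ is
causally convex.

It contains $R_{f+c}$ for $c=\sup g+1$. Indeed, let $p\geq f+c$ be a paraboloid,
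and put $q'=c-1+\delta|y|^2\geq g$. The function $p-f-(c-1)$ is at least $1$ and
grows quadratically. So, for small $\delta>0$, $q=p-q'$ is a paraboloid with
$q\geq f$.

Consider a future inextendible causal curve starting at $x\in R_{f+g}$. Suppose
first that it reaches the null plane, for the first time at $(u_1,0,y_1)$. Then
$u_1\geq q_x(y_1)>(f+g)(y_1)$. There are steep paraboloids $q\geq f$ and
$q'\geq g$, centered at $y_1$, with $(q+q')(y_1)<u_1$. Write $q+q'=q_z$. Then
$(u_1,0,y_1)$ lies in the open future cone of $z$, so the curve lies in
$R_{q+q'}$ shortly before it reaches the plane.

Otherwise $v>0$ along the whole curve, and hence $u\to\infty$. At its points $z$
we have $q_z\geq\max(u(z),q_x)$. Since $q_x-f$ tends to $+\infty$ at infinity,
the curve enters $R_{f+c}$.

In both cases the curve meets $R_{f,g}$, so (TS) gives $\cA(R_{f,g})=\cM_{f+g}$.
By Proposition~\ref{prop:forward} and its mirror statement, each of the families
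$\cM_f$ and $\hM_f$ is covariant under a representation of $C_b$ with the
properties in (ANEC). The proof of (iii)$\Rightarrow$(ii) treats the two families
separately, so (M) holds, and Theorem~\ref{thm:main} applies. The last assertion
follows because (MC) and (SMC) are equivalent under (HD).
\end{proof}

\begin{corollary}
Suppose that a net satisfies {\rm(QNEC)} or {\rm(M)}. Then wedge duality holds,
and the dual net $\cA^{\rm d}(\cO)=\cA(\cO')'$ on double cones is local. It is
covariant under a positive energy representation of the universal covering of
the Poincar\'e group whose boosts are the modular groups of the wedges. For
$d=3$ it has a PCT operator.
\end{corollary}

\begin{proof}
By wedge duality and additivity, $\cA^{\rm d}(\cO)$ is the intersection of the
algebras $\cA(W)$ with $W\supseteq\cO$. So $\cA^{\rm d}$ is local, it has the
same wedge algebras as $\cA$, and by (MC) the modular groups act geometrically on
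all its algebras. For a local net with this property and the Reeh--Schlieder
property, the modular groups generate the stated representation \cite{BGL95},
and in four spacetime dimensions the modular conjugations yield a PCT operator
\cite{GL95}.
\end{proof}

\begin{example}
(a) The generalized free fields of \cite{Yn94} that violate wedge duality
generate nets in the sense of Definition~\ref{def:net}. By
Theorem~\ref{thm:main} they violate the QNEC, and their vacuum is not a Markov
state. The proof of Lemma~\ref{lem:concave} shows that convexity already fails
for a vector $e^{ih}\Omega$ with $h$ localized on one side of the cuts.

(b) Condition (CD) cannot be omitted from Theorem~\ref{thm:main}(iv). Take the
massive free scalar field with one additional space coordinate $z$, and restrict
it to $z=0$. This is a Poincar\'e covariant generalized free field on $\R^{1+d}$,
so its net has (SMC) by \cite{BW76}. Let $f(y)=|y|$. A point $(u,v,y)$ of $R_f$
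satisfies $u>|y|+v/4$, and therefore
\[
u+\big(|y'-y|^2+z^2\big)/v\ >\ |y|+\sqrt{|y'-y|^2+z^2}\ \geq\ \sqrt{|y'|^2+z^2}.
\]
So a solution of the Klein--Gordon equation generated from $R_f$ has its data on
the enlarged null plane supported in $u\geq\sqrt{|y|^2+z^2}$. For $L_f$ the data
are supported in $u\leq|y|$. Now take real smooth data, even in $z$, with compact
support in $|y|<u<\sqrt{|y|^2+z^2}$. Their Weyl operators commute with
$\cA(R_f)$ and with $\cA(L_f)$, but not all of them commute with each other.
Under (CD) they would lie in the center of $\cM_f$. Hence (CD) fails.
\end{example}

\section{Outlook: Given symmetries and curved spacetimes}\label{sec:4}

{\bf The Bisognano--Wichmann property for a given representation.} The
conditions in Theorem~\ref{thm:main} involve only the net, the translations and
the vacuum. So they cannot distinguish between two Lorentz representations that
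differ by internal symmetries, as in the examples of \cite{Mo18}. This is why
they characterize modular covariance rather than the Bisognano--Wichmann
property. The split property removes the ambiguity \cite{BGL93}. Hence a Haag
dual, split, Poincar\'e covariant net that satisfies the QNEC has the
Bisognano--Wichmann property for its given representation.

\medskip\noindent
{\bf Measuring the failure.} Lemma~\ref{lem:G} applies to every net. It assigns
to each pair of cuts at bounded distance the function
$\lambda\mapsto\lambda^{-1}D_k(\lambda)QD_k(\lambda)^*$, which is entire of
exponential type on each $\cH_n$. Under the conditions of Theorem~\ref{thm:main}
all these functions are constant. It would be interesting to know which
non-constant functions occur in local models.

\medskip\noindent
{\bf De Sitter spacetime.} The conditions (QNEC) and (M) have natural analogues
on the horizons of de Sitter spacetime, and on other bifurcate Killing horizons.
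Our proof does not cover these cases, because Lemma~\ref{lem:G} needs a null
translation with positive generator that maps cuts to cuts. We do not know
whether the QNEC can replace the missing spectrum condition there. Since the
QNEC is insensitive to the time orientation, it could at best determine the
modular flow up to its direction (cf.\ the reversed boost flow in
\cite[\S3.1]{MN22}).

\end{document}
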